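# A short proof of Gross' conjecture on 2-automorphic 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhu completed the classification of the finite p-groups whose automorphism group is transitive on the elements of order p. We give a much shorter proof. Their analysis of exterior squares is replaced by one observation: in the critical case, the commutators [x,y] with a fixed noncentral x form a subspace that does not contain x², and a nonsolvable transitive linear group has almost no such subspaces.

## 1. Introduction

All groups are finite. Following Higman [9], a *Suzuki 2-group* is a nonabelian 2-group with more than one involution that admits a cyclic group of automorphisms transitive on its involutions. The following theorem confirms a conjecture of Gross [7].

**Theorem** (Li–Zhu [11, Theorem 1.1]). *Let $N$ be a finite $p$-group such that $\operatorname{Aut}(N)$ is transitive on the elements of order $p$. Then one of the following holds:*

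1. *$N$ is homocyclic;*
2. *$N$ is a generalized quaternion $2$-group;*
3. *$N$ is a Suzuki $2$-group, and $\operatorname{Aut}(N)$ is solvable and has a cyclic subgroup transitive on the involutions.*

### Previous proofs

Work of Shult, Shaw, Gross, Bryukhanova and Wilkens, recalled in Section 2, left one case open. In that case $N$ is a special 2-group of order $|Z(N)|^2$, and one must show that $\operatorname{Aut}(N)$ is solvable. I know of two proofs. Both start from Hering's classification of transitive linear groups.

* Li and Zhu [11] determine which quotients of $\Lambda^2_{\mathbb F_2}(N/Z(N))$ can be isomorphic to $Z(N)$. They use Galois descent for modules, Steinberg's tensor product theorem, the submodule structure of the exterior squares for $\mathrm{SL}$, $\mathrm{Sp}$ and $\mathrm G_2$, and a Magma computation for five small groups.
* Bors and Glasby [1] prove that a 2-group with three automorphism orbits has solvable automorphism group, which covers this case. They apply Hering's theorem to both $N/Z(N)$ and $Z(N)$, compare the two actions using the automorphisms of the groups in the list, and then solve for the squaring map. Glasby [4] later quotes this result.

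### What is new

The theorem is not new; the proof in Sections 3 and 4 is. Both earlier proofs note that squaring is an equivariant map $N/Z(N)\to Z(N)$, and both go on to work out how these two modules are related. We never do this. We look instead at the single subspace $[x,N]$.

This removes all the representation theory listed above, the automorphisms of groups of Lie type, and the computer calculation. From each group in Hering's list we need only its transitivity and one family of unitriangular matrices. No result proved in [1], [4] or [11] is used.

We quote the same earlier results as Li and Zhu. In particular we use Hering's theorem once, so the proof still depends on the classification of finite simple groups. Section 5 is an optional supplement that removes one more quoted result, by giving a short proof of Bryukhanova's theorem.

## 2. Quoted results

We use the standard fact that a 2-group with a unique involution is cyclic or generalized quaternion [5, p. 199]. In (A)–(D), $N$ is a $p$-group satisfying the hypothesis of the Theorem, and $N^2$ is the subgroup generated by the squares.

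**(A)** (Shult [14, Corollary 3].) If $p$ is odd, then $N$ is abelian.

In (B)–(D), $N$ is a nonabelian 2-group with more than one involution.

**(B)** (Gross [7], Wilkens [15].) $N$ has exponent 4 and class 2, $N'=N^2=Z(N)$, and $|N|=|Z(N)|^2$ or $|Z(N)|^3$.

**(C)** (Bryukhanova [2]; reproved in Section 5.) If $|N|=|Z(N)|^3$, then $\operatorname{Aut}(N)$ is solvable.

**(D)** (Shaw [13].) If a solvable group of automorphisms of $N$ is transitive on the involutions, then $N$ is a Suzuki 2-group.

**(E)** (Hering [8]; see [12, Appendix 1].) Let $M$ be a finite $\mathbb F_2$-space, and let $G\le \mathrm{GL}(M)$ be nonsolvable and transitive on $M\setminus\{0\}$. Then one of the following holds.

* $M$ can be identified with $F^d$, for a field $F$ of characteristic 2, so that $G$ contains $\mathrm{SL}_d(F)$ with $d\ge2$, or $\mathrm{Sp}_d(F)$ with $d\ge 4$ even, or $\mathrm G_2(F)'$ with $d=6$. This subgroup acts naturally and is itself transitive on the nonzero vectors.
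* $\dim M=4$ and $G\cong A_6$ or $A_7$.

## 3. A lemma on transitive linear groups

We write $G_a$ for the stabilizer of a vector $a$.

**Lemma.** *Let $G$ and $M$ be as in* (E). *Then $M$ can be identified with $F^d$, for some field $F$ and some $d\ge 2$, so that the following holds for every $a\neq0$ in $M$:*

> *every $G_a$-invariant additive subgroup $I$ of $M$ with $a\notin I$ is contained in $Fa$.*

*Proof.* **Two families suffice.** If $[\tilde F:F]=m$, then $\mathrm{SL}_2(\tilde F)$ preserves the symplectic form $\operatorname{Tr}_{\tilde F/F}\circ\det$ on $\tilde F^2$, so it lies in $\mathrm{Sp}_{2m}(F)$. Also $A_6<A_7$, and all subgroups $A_6$ of $\mathrm{GL}_4(2)\cong A_8$ are conjugate. One of them is $\mathrm{Sp}_4(2)'$, which contains the perfect group $\mathrm{SL}_2(4)$. So, after a suitable choice of $F$, we have $M=F^d$ with $d\geq 2$, and $G$ contains $L=\mathrm{SL}_d(F)$ or $L=\mathrm G_2(F)'$.

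**Unitriangular elements.** We claim that, in a suitable basis $e_1,\dots,e_d$, the group $L$ contains for each $t\in F^\times$ an upper unitriangular matrix $u(t)$ whose superdiagonal entries are all nonzero, the first being $t$. For $\mathrm{SL}_d(F)$ this is clear.

For $\mathrm G_2(F)$ we read it off from the root elements (see [16, §4.3] for background). Let $\alpha$ and $\beta$ be the short and long simple roots. The natural module has a basis $e_1,\dots,e_6$ with weights
$$2\alpha+\beta,\quad \alpha+\beta,\quad \alpha,\quad -\alpha,\quad -\alpha-\beta,\quad -2\alpha-\beta .$$
In this basis the positive root elements are upper unitriangular, and
$$x_\alpha(t)=1+tE_{12}+t^2E_{34}+tE_{56},\qquad x_\beta(t)=1+tE_{23}+tE_{45},$$
where the $E_{ij}$ are matrix units. The other positive root elements have zero superdiagonal, because consecutive weights differ by $\alpha$, $2\alpha$ or $\beta$. Hence
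$$u(t)=\bigl(x_\alpha(t)\,x_{\alpha+\beta}(t)\bigr)\bigl(x_\beta(t)\,x_{3\alpha+\beta}(t)\bigr)$$
has superdiagonal $(t,t,t^2,t,t)$. The two roots in each bracket are conjugate under the Weyl group, so each bracket is a product of two conjugate involutions. Thus $u(t)\in \mathrm G_2(F)'$, even when $|F|=2$. This proves the claim.

**Conclusion.** Since $L$ is $F$-linear and transitive on the nonzero vectors, we may assume that $a=e_1$. Then every $u(t)$ fixes $a$, so $u(t)-1$ maps $I$ into $I$.

Suppose that some $b\in I$ has its last nonzero coordinate in position $j\ge2$. Then $I$ contains
$$(u(1)-1)^{j-2}\,b=\mu e_1+\nu e_2,\qquad\text{where }\nu\ne0 .$$
Applying $u(\nu^{-1})-1$ to this vector gives $e_1\in I$, a contradiction. ∎

## 4. Proof of the Theorem

If $N$ is abelian, then its elements of order $p$ all have the same height, so $N$ is homocyclic. By (A), we may therefore assume that $N$ is a nonabelian 2-group. If it has only one involution, it is generalized quaternion, so assume that it has more than one. By (D), it suffices to prove that $\operatorname{Aut}(N)$ is solvable. The cyclic transitive subgroup in conclusion 3 then exists by the definition of a Suzuki 2-group.

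**Setup.** By (B), the groups $M=Z(N)$ and $V=N/M$ are elementary abelian. We write them additively. Define $Q\colon V\to M$ and $B\colon V\times V\to M$ by
$$Q(xM)=x^2,\qquad B(xM,yM)=[x,y].$$
The map $B$ is bilinear, alternating and symmetric, and
$$Q(v+w)=Q(v)+Q(w)+B(v,w).\tag{1}$$

Let $G\le\mathrm{GL}(V)$ be the group induced by $\operatorname{Aut}(N)$. Since $M=N^2=\Phi(N)$, the kernel of $\operatorname{Aut}(N)\to G$ is a 2-group. So it suffices to prove that $G$ is solvable.

This kernel fixes every square, and hence acts trivially on $M$. Thus $G$ acts on $M$, transitively on $M\setminus\{0\}$, and $Q$ and $B$ are $G$-equivariant. All involutions of $N$ lie in the nontrivial characteristic subgroup $M$, so $Q(v)\ne0$ for $v\ne0$. By transitivity, $Q$ is surjective.

By (B) and (C), we may assume that $|V|=|M|$. Then $Q$ is a bijection. In particular, $G$ is faithful on $M$, and $G_{Q(v)}=G_v$ for all $v\in V$.

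**The main step.** Suppose that $G$ is nonsolvable, and identify $M$ with $F^d$ as in the Lemma. For $0\neq v\in V$, consider
$$I=\{B(v,w):w\in V\}.$$
This is an additive subgroup of $M$, and it is invariant under $G_v=G_{Q(v)}$. It does not contain $Q(v)$. Indeed, if $B(v,w)=Q(v)$, then (1) gives $Q(v+w)=Q(w)$, contradicting the injectivity of $Q$.

The Lemma now gives $I\subseteq FQ(v)$. Since $B$ is symmetric, it follows that
$$B(v,w)\in FQ(v)\cap FQ(w)\qquad\text{for all }v,w\in V.$$

Fix $v\neq 0$. The linear map $B(v,\cdot)$ vanishes at every $w$ with $Q(w)\notin FQ(v)$. There are $|V|-|F|\ge|V|/2$ such vectors $w$, all nonzero. So the kernel of $B(v,\cdot)$ contains more than half of $V$, and is therefore all of $V$.

Thus $B=0$ and $N$ is abelian, a contradiction. Hence $G$ is solvable, and the Theorem is proved. ∎

## 5. Supplement: a short proof of (C)

The proof above is complete as it stands. This section shows that (C) need not be quoted. The result is Bryukhanova's, and the algebra in Step 2 is of the kind studied by Gross [6] and Ivanov [10]; I claim no priority for the method of this section.

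Keep $V,M,Q,B,G$ from Section 4, but now suppose that $\dim M=n$ and $\dim V=2n$.

**Proposition.** *A Sylow $2$-subgroup $S$ of $G$ is cyclic.*

Given this, $G$ has a normal 2-complement by Burnside's transfer theorem. It is then solvable by the odd order theorem [3], which proves (C).

*Proof.* Put $q=2^n$. By transitivity, each nonzero element of $M$ has $(q^2-1)/(q-1)=q+1$ preimages under $Q$. So for every nonzero linear form $\lambda$ on $M$,
$$\sum_{x\in V}(-1)^{\lambda Q(x)}=1-(q+1)=-2^n .$$
This means that the quadratic form $\lambda Q$ is nondegenerate and of minus type. So $\lambda B$ has zero radical, and $\lambda Q$ does not vanish identically on any $n$-dimensional subspace. As $\lambda$ is arbitrary, we obtain two facts.

* **(a)** For $x\ne0$, the map $B(x,\cdot)$ is onto $M$. Its kernel $C(x)$ therefore has dimension $n$, and contains $x$.
* **(b)** If $U\le V$ and $\dim U\ge n$, then $Q(U)$ spans $M$.

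We may assume that $S\ne1$. Choose a nonzero $v\in V$ fixed by $S$, put $C=C(v)$, and let $K$ be the kernel of $S$ on $M$. An involution in $S$ fixes pointwise a subspace of $V$ of dimension at least $n$. So by (b), $K$ contains every involution of $S$.

**Step 1: $|K|=2$.** Let $1\ne g\in K$, and consider the nonzero subspaces $X=\ker(1+g)$ and $Y=\operatorname{im}(1+g)$ of $V$. For $x\in X$ and $y\in V$ we have
$$B(x,gy)=B(gx,gy)=B(x,y),$$
so $B(X,Y)=0$. By (a), both $X$ and $Y$ have dimension at most $n$, and hence exactly $n$. Thus $Y=C(x)\ni x$ for every nonzero $x\in X$. Since $v\in X$, it follows that $X=Y=C$, and that $C(x)=C$ for every nonzero $x\in C$.

So $1+g$ induces an isomorphism $V/C\to C$. Let $\phi$ be its inverse. If $x=y+gy$, then (1) and $Q(gy)=Q(y)$ give $Q(x)=B(y,gy)=B(x,y)$. That is,
$$B(x,\phi x)=Q(x)\qquad(x\in C).\tag{2}$$
For nonzero $x\in C$, the map $B(x,\cdot)$ is injective on $V/C$. Hence (2) determines $\phi$, and therefore determines $g$. So $|K|=2$, and $K$ is central in $S$.

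**Step 2: $\bar S=S/K$ is cyclic.** Since $B(C,C)=0$, the map $Q$ restricts to an isomorphism of $S$-modules $C\to M$. Define a bilinear product on $C$ by
$$Q(x*y)=B(x,\phi y).$$
It has no zero divisors, and $x*x=x$ by (2). The group $\bar S$ acts faithfully on $C$. It preserves the product, because $K$ is central in $S$ and so $\phi$ is $S$-equivariant.

Let $s\in\bar S$ be an involution, let $D$ be its fixed space in $C$, and take $y\in C\setminus D$. If $x\in D$ and $x*y\in D$, then $x*(y+sy)=0$, so $x=0$. Thus $D\cap(D*y)=0$, which gives $\dim D\le n/2$. As $(1+s)^2=0$, we conclude that
$$\ker(1+s)=\operatorname{im}(1+s)\quad\text{on }C.\tag{3}$$

Now consider the linear map $\theta\colon C\to C$ given by
$$\theta(y)=v*y+y=(v+y)*y .$$
It commutes with $\bar S$, and its kernel is $\{0,v\}$. Hence the Fitting decomposition $C=C_0\oplus C_1$ of $\theta$ is $\bar S$-invariant, and on the nilpotent part $C_0$ the map $\theta$ is a single Jordan block, say of size $e\geq 1$. So $\bar S$ acts on $C_0$ through the centralizer of this block, which is the commutative ring $\mathbb F_2[\theta]/(\theta^e)$.

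Equation (3) also holds on the summand $C_0$. So if $s\in \bar S$ is an involution, then $e$ is even and $s$ acts on $C_0$ as
$$1+\theta^{e/2}+(\text{higher powers of }\theta).\tag{4}$$
In particular, no involution acts trivially on $C_0$. Hence $\bar S$ is faithful on $C_0$, and so is abelian. A product of two elements of the form (4) is not of that form. Therefore $\bar S$ has at most one involution, and is cyclic.

Finally, $S$ is abelian, because $K$ is central and $S/K$ is cyclic. Its only involution is the one in $K$, so $S$ is cyclic. ∎
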